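\documentclass[11pt]{amsart}

\usepackage[text={450pt,575pt},headheight=9pt,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainTheorem}{Theorem \ref{t:main}}
\newtheorem*{mainCorollary}{Corollary \ref{c:main}}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\chara}{\operatorname{char}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathcal{N}}
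\newcommand{\kk}{\Bbbk}
\newcommand{\D}{\Delta}
\newcommand{\HH}{\widetilde{H}}
\newcommand{\CC}{\widetilde{C}}
\newcommand{\face}[1]{2^{(#1)}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Linear syzygies, finite groups and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constantinescu, Kahle and Varbaro showed how to raise the regularity
of a square-free quadratic monomial ideal by exactly one, with the
same Green--Lazarsfeld index and with prescribed vertex links.  We
give a short elementary proof of their theorem, which also removes the
assumption of characteristic zero.  It uses an explicit finite group,
an exchange property of shortest induced cycles, and an explicit
simplicial cycle.
\end{abstract}

\maketitle

\section{Introduction}

Let $R=\kk[x_1,\dots,x_n]$ be a polynomial ring over a field and
$I\subset R$ a homogeneous ideal.  Two invariants measure how far the
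minimal free resolution of $R/I$ is from being linear.  The
\emph{Castelnuovo--Mumford regularity} $\reg R/I$ is the largest $j-i$
for which the Betti number $\beta_{ij}(R/I)$ is nonzero.  The
\emph{Green--Lazarsfeld index} $\ind R/I$ is the supremum of the $p$
for which $R/I$ has \emph{property $N_p$}, meaning that $\beta_{ij}=0$
whenever $1\le i\le p$ and $j\ne i+1$.

\begin{question}\label{q:bound}
For a fixed $p$, does property $N_p$ bound the regularity of
square-free monomial ideals, regardless of the number of variables?
\end{question}

The answer is no, and it comes from geometric group theory.  The works
closest to this paper are the following.

\begin{enumerate}[label=\roman*)]
\item Januszkiewicz and {\'S}wi{\k{a}}tkowski \cite{JS03,JS06} used
complexes of groups to build flag complexes that have no short induced
cycles and have homology in arbitrarily high degree.
\item Osajda \cite{Osa13} gave a simpler, inductive construction, and
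records that Haglund had the same idea independently.  One takes a
finite quotient of the Davis complex of a right-angled Coxeter group
and replaces each cube by a simplex.
\item Constantinescu, Kahle and Varbaro \cite[Theorem~6.11]{CKV19}
proved that in characteristic zero this construction raises the
regularity by exactly one and can be made to preserve the index.
\item Lafont, Minemyer, Sorcar, Stover and Wells \cite{LMSSW25}
studied a variant of Osajda's construction in which the virtual
cohomological dimension grows by exactly one at each step.
\end{enumerate}

Our purpose is an elementary proof of the theorem in iii).  We obtain
it in the following form, in which $\face{\D}$ is the face complex of
$\D$ (Definition~\ref{d:face}).

\begin{mainTheorem}
Let $I=I_\D\subset R$ be a nonzero square-free quadratic monomial
ideal over any field $\kk$, and let $p$ be an integer with
$1\le p\le\ind R/I$.  There is a simplicial complex $\D'$, depending
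only on $\D$ and $p$, whose ideal
$I'=I_{\D'}\subset R'=\kk[y_1,\dots,y_N]$ satisfies:
\begin{enumerate}[label=\textup{\roman*)}]
\item $\reg R'/I'=\reg R/I+1$;
\item $p\le\ind R'/I'\le\ind R/I$;
\item $\lk_{\D'}v\cong\face{\D}$ for every vertex $v$ of $\D'$.
\end{enumerate}
In particular, if $\ind R/I$ is finite, the choice $p=\ind R/I$ gives
$\ind R'/I'=\ind R/I$.
\end{mainTheorem}

For $\chara\kk=0$ the last case is \cite[Theorem~6.11]{CKV19}.
Finiteness of the index is tacit there and cannot be dropped
(Remark~\ref{r:infinite}).  Iterating the theorem settles
Question~\ref{q:bound}, as in \cite[Corollary~6.12]{CKV19}.

\begin{mainCorollary}
For all $p,r\ge1$ there is a simplicial complex $\D$ such that, over
every field, $\kk[\D]$ has property $N_p$ and regularity $r$.
\end{mainCorollary}

The complex $\D'$ is an instance of Osajda's construction, described
directly by cosets in a finite group.  What we simplify is the proof
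that it works, which has three parts.

\begin{enumerate}[label=\alph*)]
\item \emph{No short induced cycles.}  The proof in \cite{CKV19} uses
the topology of the Davis complex, residual finiteness of Coxeter
groups, a result of Haglund on face complexes, and a local-to-global
criterion from \cite{JS06}.  We write down the finite group and apply
one observation on graphs, Lemma~\ref{l:exchange}, twice.
\item \emph{The upper bound on the regularity.}  This rests on the
equality $\reg\kk[\face{\D}]=\reg\kk[\D]$, derived in \cite{CKV19}
from results on $F$-pure and Du Bois singularities, a theorem of
Lyubeznik, and Alexander duality.  We get it from a simplicial
retraction.
\item \emph{The lower bound on the regularity.}  In \cite{CKV19} a
spectral sequence argument is combined with an adaptation of Osajda's
averaging of cochains, which divides by the index of a subgroup.  We
exhibit a cycle, and no division occurs.
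\end{enumerate}

Apart from basic simplicial homology, the proof quotes only the
standard dictionary between a complex and its Stanley--Reisner ring,
recalled in Section~\ref{s:prelim}.  Section~\ref{s:remarks} contains
four lemmas on simplicial complexes, and Section~\ref{s:construction}
proves the theorem.  Section~\ref{s:vcd}, on which nothing else
depends, gives a proof without spectral sequences of the identity
between virtual cohomological dimension and regularity found in
\cite{CKV19}.

\section{Preliminaries}\label{s:prelim}

\subsection{Simplicial complexes}
All complexes are finite, and the empty set counts as a face.  For a
complex $K$, the induced subcomplex $K|_U$ consists of the faces
contained in $U$, and $K\setminus v$ of the faces avoiding $v$.  The
link of a face $\sigma$ is
$\lk_K\sigma=\{\tau:\tau\cap\sigma=\emptyset,\ \tau\cup\sigma\in K\}$.
The symmetric difference of two sets is written $\sigma\oplus\tau$.

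Two distinct vertices are \emph{adjacent} if they form an edge.  We
write $u\approx v$ if $u$ and $v$ are adjacent or equal.  A complex is
\emph{flag} if every set of pairwise adjacent vertices is a face.  In
a flag complex all links are induced subcomplexes.  A \emph{hole} is
an induced cycle of length at least four in the $1$-skeleton.  For
$k\ge4$, a complex is \emph{$k$-large} if it is flag and has no hole
of length less than $k$.

\begin{definition}\label{d:face}
The vertices of the \emph{face complex} $\face{\D}$ are the nonempty
faces of $\D$.  A set of them is a face of $\face{\D}$ when its union
belongs to $\D$.
\end{definition}

The singletons induce a copy of $\D$ inside $\face{\D}$.

Let $\CC_\bullet(K)$ be the augmented oriented chain complex of $K$.
Coefficients are in $\kk$ until Section~\ref{s:vcd}.  For a vertex $v$
there is an exact sequence
\begin{equation}\label{eq:ses}
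0\longrightarrow\CC_\bullet(K\setminus v)\longrightarrow\CC_\bullet(K)
\xrightarrow{\ \pi_v\ }\CC_{\bullet-1}(\lk_Kv)\longrightarrow0.
\end{equation}
Here $\pi_v$ sends $[v,w_1,\dots,w_q]$ to $[w_1,\dots,w_q]$ and kills
the simplices avoiding $v$, so that $\pi_v\partial=-\partial\pi_v$.

\subsection{Commutative algebra}
The Stanley--Reisner ideal $I_\D$ is generated by the square-free
monomials whose supports are not faces of $\D$, and $\kk[\D]=R/I_\D$.
This ideal is quadratic exactly when $\D$ is flag.  More generally, by
\cite[Theorem~2.1]{EGHP05}, for $p\ge1$
\begin{equation}\label{eq:Np}
\kk[\D]\text{ has property }N_p\iff\D\text{ is $(p+3)$-large}.
\end{equation}
Hochster's formulas \cite[Corollary~5.12 and Theorem~13.13]{MS05} give
\begin{align}
\reg\kk[\D]&=\max\{i:\HH_{i-1}(\D|_U)\ne0\text{ for some set of vertices }U\}
\label{eq:induced}\\
&=\max\{i:\HH_{i-1}(\lk_\D\sigma)\ne0\text{ for some }\sigma\in\D\}.
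\label{eq:links}
\end{align}

\section{Remarks on holes, links and face complexes}\label{s:remarks}

We begin with the observation on graphs that controls all holes in
this paper.

\begin{lemma}\label{l:exchange}
Let $a,v,b$ be consecutive vertices of a shortest hole $C$ of a
complex, and let $u$ be a vertex with $u\approx a$, $u\approx v$ and
$u\approx b$.  Then either $u$ is adjacent to every vertex of $C$, or
replacing $v$ by $u$ gives a shortest hole again.
\end{lemma}

\begin{proof}
We may assume $u\ne v$.  Since $a\not\approx b$, the vertex $u$ is
neither $a$ nor $b$.  Being adjacent to $v$, it is therefore not on
$C$.  Let $P$ be the path from $a$ to $b$ obtained by deleting $v$
from $C$.  If $u$ has no neighbor in the interior of $P$, then $P$ and
$u$ form a hole.  Otherwise the neighbors of $u$ cut $P$ into strictly
shorter paths.  If one of these had two or more edges, it would form
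with $u$ a hole shorter than $C$.  So each is a single edge, and $u$
is adjacent to all of $C$.
\end{proof}

The statements of the next three lemmas are known.  The first is due
to Haglund \cite[Proposition~B.1]{JS10}, and the other two are
\cite[Propositions~3.5 and~3.2]{CKV19}.  We prove each of them
directly.

\begin{lemma}\label{l:faceHoles}
If $\D$ is $k$-large, then $\face{\D}$ has no hole of length less
than $k$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_m$ be a shortest hole of $\face{\D}$.  As
$\D$ is flag and $\sigma_1\cup\sigma_3\notin\D$, some $s\in\sigma_1$
has $\{s\}\cup\sigma_3\notin\D$.  The vertex $\{s\}$ is adjacent or
equal to each of $\sigma_m,\sigma_1,\sigma_2$, and not adjacent to
$\sigma_3$.  By Lemma~\ref{l:exchange} we may replace $\sigma_1$ by
$\{s\}$.  Doing this at every position in turn gives a hole of length
$m$ made of singletons, that is, a hole of $\D$.  Thus $m\ge k$.
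\end{proof}

\begin{lemma}\label{l:faceReg}
Every complex $\D$ satisfies $\reg\kk[\face{\D}]=\reg\kk[\D]$.
\end{lemma}

\begin{proof}
Order the vertices of $\D$.  Let $F$ be a face of $\face{\D}$, with
union $\sigma\in\D$ and link $\Lambda$.  If some nonempty subset of
$\sigma$ is missing from $F$, then $\Lambda$ is a cone with that
subset as apex.  Otherwise no vertex $\tau$ of $\Lambda$ is contained
in $\sigma$, and we have simplicial maps
\[
\mu:\Lambda\to\lk_\D\sigma,\quad\tau\mapsto\max(\tau\setminus\sigma),
\qquad\qquad
\iota:\lk_\D\sigma\to\Lambda,\quad s\mapsto\{s\}.
\]
The map $\mu\iota$ is the identity.  For every face $E$ of $\Lambda$
the set $E\cup\iota\mu(E)$ is a face too, so $\iota\mu$ is homotopic
to the identity.  Hence $\Lambda\simeq\lk_\D\sigma$.  Every
$\sigma\in\D$ occurs in this second case, and \eqref{eq:links} gives
the result.
\end{proof}

\begin{lemma}\label{l:upper}
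If $\reg\kk[\lk_Kv]\le r$ for every vertex $v$ of $K$, then
$\reg\kk[K]\le r+1$.
\end{lemma}

\begin{proof}
Let $i>r$.  For $v\in U$, sequence \eqref{eq:ses} gives an exact
sequence
\[
\HH_i(K|_{U\setminus\{v\}})\longrightarrow\HH_i(K|_U)\longrightarrow
\HH_{i-1}((\lk_Kv)|_U),
\]
whose last term is zero by \eqref{eq:induced}.  By induction on $|U|$
we get $\HH_i(K|_U)=0$ for all $U$.
\end{proof}

\section{Raising the regularity with property $N_p$}\label{s:construction}

In this section $k\ge4$ and $\D$ is a $k$-large complex on an ordered
vertex set $V$.  We assume that $\D$ is not a simplex, and put
$L=(k-1)(\dim\D+1)$.  A \emph{cancelling pair} in a word over the
alphabet $V$ consists of two occurrences of a letter $s$ such that
every letter between them is adjacent to $s$ in $\D$.

Cancelling pairs come from Tits' solution of the word problem for
Coxeter groups, and the group below is a truncation of the Magnus
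embedding of a right-angled Coxeter group, for which see
\cite[Theorem~3.2]{VR25}.  Neither result is needed for the proof.

\begin{lemma}\label{l:group}
There is a finite group $G$, generated by a copy of $V$, such that:
\begin{enumerate}[label=\textup{\roman*)},ref=\textup{\roman*)}]
\item\label{it:rel} $s^2=1$ for all $s\in V$, and $st=ts$ whenever $s$
and $t$ are adjacent;
\item\label{it:lambda} there is a homomorphism $\lambda$ from $G$ to
the group of subsets of $V$ under $\oplus$, with $\lambda(s)=\{s\}$;
\item\label{it:cancel} every nonempty word of length at most $L$ whose
product in $G$ is $1$ has a cancelling pair.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the monoid with generators $a_s$ for $s\in V$, and
relations $a_sa_t=a_ta_s$ for adjacent $s,t$.  Applying a relation to
a word changes neither its length nor whether it has a cancelling
pair.  The elements of $M$ that are longer than $L$ or have a
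cancelling pair span a two-sided ideal of $\FF_2[M]$.  The quotient is
a finite ring, with the remaining elements of $M$ as a basis.

In this ring $(1+a_s)^2=1$.  Identify $s$ with $1+a_s$ and let $G$ be
the group generated by these units.  Then \ref{it:rel} holds.  All
elements of $G$ have constant term $1$, so their linear terms add
under multiplication.  This gives \ref{it:lambda}, with $\lambda(g)$
the set of $s$ such that $a_s$ has coefficient $1$ in $g$.  Finally,
if $1\le l\le L$ and $s_1\cdots s_l$ has no cancelling pair, then the
degree $l$ part of $(1+a_{s_1})\cdots(1+a_{s_l})$ is the basis element
$a_{s_1}\cdots a_{s_l}$.  So the product is not $1$.
\end{proof}

For $\tau\in\D$ let $\ov\tau\in G$ be the product of the elements of
$\tau$, in any order.  Then $\lambda(\ov\tau)=\tau$, and for each
$\sigma\in\D$ the set $G_\sigma=\{\ov\tau:\tau\subseteq\sigma\}$ is a
subgroup.

\begin{definition}\label{d:new}
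The complex $\D'$ has vertex set $G$.  Its faces are the subsets of
the cosets $gG_\sigma$, for $g\in G$ and $\sigma\in\D$.
\end{definition}

Thus $g\approx h$ if and only if $h=g\ov\tau$ for some $\tau\in\D$.
The group $G$ acts on $\D'$ by left multiplication, transitively on
the vertices.

\begin{example}
If $\D$ consists of two isolated points, then $G$ is a dihedral group
and $\D'$ is a cycle of length $|G|\ge k$.  The regularity goes from
$1$ to $2$.
\end{example}

\begin{lemma}\label{l:flag}
The complex $\D'$ is flag, and all its vertex links are isomorphic to
$\face{\D}$.
\end{lemma}

\begin{proof}
It suffices to work at the vertex $1$.  The cosets containing $1$ are
the subgroups $G_\sigma$, so $\tau\mapsto\ov\tau$ is an isomorphism
$\face{\D}\to\lk_{\D'}1$ with inverse $\lambda$.

Suppose that $1,\ov\tau_1,\dots,\ov\tau_q$ are pairwise adjacent.
Then $\tau_i\oplus\tau_j=\lambda(\ov\tau_i^{\,-1}\ov\tau_j)$ is a face
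of $\D$ for all $i,j$.  Any two elements of $\tau_i\cup\tau_j$ lie
together in one of the faces $\tau_i$, $\tau_j$, $\tau_i\oplus\tau_j$.
Since $\D$ is flag, $\sigma=\bigcup_i\tau_i$ is a face, and $G_\sigma$
contains all the given vertices.
\end{proof}

To exclude short holes, we slide one letter of a cancelling pair along
the hole until it meets the other.  Moving a cycle one vertex at a
time is an idea familiar from dismantlable graphs, as in \cite{AF88}.

\begin{lemma}\label{l:large}
The complex $\D'$ is $k$-large.
\end{lemma}

\begin{proof}
Suppose that the shortest holes of $\D'$ have length $m<k$.  List such
a hole as $g_0,g_1,\dots,g_m=g_0$, and write $g_l=g_{l-1}\ov\sigma_l$
with $\emptyset\ne\sigma_l\in\D$.  Spelling out
$\sigma_1,\dots,\sigma_m$ one after the other gives a word of length
at most $L$ with product $1$.  It has a cancelling pair, so there are
$1\le i<j\le m$ and $s\in V$ such that
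\begin{equation}\label{eq:pair}
s\in\sigma_i\cap\sigma_j,\quad\text{and $s$ is adjacent to every
vertex of $\sigma_l$ for $i<l<j$.}
\end{equation}
Choose the listed hole and the triple $(i,j,s)$ so that
$\sum_l|\sigma_l|$ is minimal and, subject to this, $j-i$ is minimal.

By \eqref{eq:pair} and flagness, $\sigma_{i+1}\cup\{s\}\in\D$.  The
vertex $u=g_is$ therefore satisfies
\[
u=g_{i-1}\,\ov{\sigma_i\setminus\{s\}}\qquad\text{and}\qquad
g_{i+1}=u\,\ov{\sigma_{i+1}\oplus\{s\}},
\]
and is adjacent or equal to each of $g_{i-1},g_i,g_{i+1}$.  It is not
adjacent to every vertex of the hole, because its link has no hole of
length $m$ by Lemmas~\ref{l:flag} and~\ref{l:faceHoles}.  By
Lemma~\ref{l:exchange}, replacing $g_i$ by $u$ gives another hole of
length $m$.  In it $\sigma_i$ and $\sigma_{i+1}$ have become
$\sigma_i\setminus\{s\}$ and $\sigma_{i+1}\oplus\{s\}$.  If $j=i+1$,
then $\sum_l|\sigma_l|$ has dropped by two.  If $j>i+1$, then
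$s\notin\sigma_{i+1}$, so the sum is unchanged and $(i+1,j,s)$
satisfies \eqref{eq:pair} for the new hole.  Both cases contradict our
choice.
\end{proof}

It remains to produce homology in $\D'$.  The chain below is a
triangulated lift along $\lambda$ of the standard cycles in a real
moment-angle complex (see \cite{Cai14}), and its signs play the role
of the orientation in \cite[Section~4]{Osa13}.  We detect it in the
link of a single vertex, which makes averaging unnecessary.

\begin{lemma}\label{l:cycle}
Let $J\subseteq V$ and $U=\{g\in G:\lambda(g)\subseteq J\}$.  If
$r\ge1$ and $\HH_{r-1}(\D|_J)\ne0$, then $\HH_r(\D'|_U)\ne0$.
\end{lemma}

\begin{proof}
Let $z\in\CC_{r-1}(\D|_J)$ be a cycle that is not a boundary.  Write
$z(s_1,\dots,s_r)$ for the coefficient of the oriented simplex
$[s_1,\dots,s_r]$ in $z$.  This is an alternating function on $J^r$,
taken to be zero unless the arguments are distinct and form a face.
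The equation $\partial z=0$ reads
\begin{equation}\label{eq:cycle}
\sum_{s\in J}z(s,t_1,\dots,t_{r-1})=0
\qquad\text{for all }t_1,\dots,t_{r-1}\in J.
\end{equation}
Call $(g;s_1,\dots,s_q)$ \emph{admissible} if $g\in U$ and the $s_i$
are distinct elements of $J\setminus\lambda(g)$ forming a face of
$\D$.  Such a tuple defines the oriented simplex
\[
\langle g;s_1,\dots,s_q\rangle=[\,g,\ gs_1,\ gs_1s_2,\ \dots,\ gs_1\cdots s_q\,]
\]
of $\D'|_U$.  Summing over the admissible tuples with $q=r$, put
\[
Z=\sum(-1)^{|\lambda(g)|}\,z(s_1,\dots,s_r)\,\langle g;s_1,\dots,s_r\rangle.
\]

\emph{The chain $Z$ is a cycle.}  For $0<i<r$, interchanging $s_i$ and
$s_{i+1}$ changes the sign of $z$ but not the face obtained by
deleting the vertex $gs_1\cdots s_i$.  These terms of $\partial Z$
cancel in pairs.  Deleting the first or the last vertex leaves
$\langle h;t\rangle$ for an admissible tuple
$(h;t)=(h;t_1,\dots,t_{r-1})$.  Fix $(h;t)$ and put
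$\varepsilon=(-1)^{|\lambda(h)|}$.  This tuple arises in two ways:
\begin{itemize}
\item from $(hs;s,t)$ with $s\in\lambda(h)$, with coefficient
$-\varepsilon\,z(s,t)$;
\item from $(h;t,s)$ with $s\in J\setminus\lambda(h)$, with
coefficient $(-1)^r\varepsilon\,z(t,s)=-\varepsilon\,z(s,t)$.
\end{itemize}
In both cases $z(s,t)=0$ if the longer tuple is not admissible.  The
total is $-\varepsilon\sum_{s\in J}z(s,t)$, which vanishes by
\eqref{eq:cycle}.

\emph{The chain $Z$ is not a boundary.}  The link of $1$ in $\D'|_U$
is the face complex of $\D|_J$, and $\ov\tau\mapsto\max\tau$ maps it
simplicially to $\D|_J$.  Following the map $\pi_v$ of \eqref{eq:ses},
for $v=1$, by this simplicial map gives
\[
\psi:\CC_\bullet(\D'|_U)\longrightarrow\CC_{\bullet-1}(\D|_J),
\qquad\psi\partial=-\partial\psi.
\]
For an admissible tuple and $i\ge1$ the set $\lambda(gs_1\cdots s_i)$
contains $s_1$, so $\langle g;s_1,\dots,s_r\rangle$ has $1$ as a
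vertex only if $g=1$.  Moreover
\[
\psi\langle1;s_1,\dots,s_r\rangle=
[\,s_1,\ \max\{s_1,s_2\},\ \dots,\ \max\{s_1,\dots,s_r\}\,].
\]
This is $[s_1,\dots,s_r]$ if $s_1<\dots<s_r$.  Otherwise it has a
repeated vertex and is zero.  Hence $\psi(Z)=z$, and $Z=\partial B$
would imply $z=-\partial\psi(B)$, which is excluded.
\end{proof}

The theorem and its corollary now follow.

\begin{theorem}\label{t:main}
Let $I=I_\D\subset R$ be a nonzero square-free quadratic monomial
ideal over any field $\kk$, and let $p$ be an integer with
$1\le p\le\ind R/I$.  There is a simplicial complex $\D'$, depending
only on $\D$ and $p$, whose ideal
$I'=I_{\D'}\subset R'=\kk[y_1,\dots,y_N]$ satisfies:
\begin{enumerate}[label=\textup{\roman*)}]
\item $\reg R'/I'=\reg R/I+1$;
\item $p\le\ind R'/I'\le\ind R/I$;
\item $\lk_{\D'}v\cong\face{\D}$ for every vertex $v$ of $\D'$.
\end{enumerate}
In particular, if $\ind R/I$ is finite, the choice $p=\ind R/I$ gives
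$\ind R'/I'=\ind R/I$.
\end{theorem}

\begin{proof}
By \eqref{eq:Np}, $\D$ is $k$-large for $k=p+3$, and it is not a
simplex because $I\ne0$.  Take $\D'$ from Definition~\ref{d:new}, so
that $N=|G|$.  Lemma~\ref{l:flag} gives iii).

Lemma~\ref{l:large} and \eqref{eq:Np} give $\ind R'/I'\ge p$.  The
complex $\D$ is induced in $\face{\D}\cong\lk_{\D'}1$, which is
induced in the flag complex $\D'$.  So every hole of $\D$ occurs in
$\D'$, and $\ind R'/I'\le\ind R/I$.

Let $r=\reg R/I$, which is positive because $I\ne0$.  By
Lemma~\ref{l:faceReg} all vertex links of $\D'$ have regularity $r$,
so $\reg R'/I'\le r+1$ by Lemma~\ref{l:upper}.  The opposite
inequality follows from \eqref{eq:induced} and Lemma~\ref{l:cycle}.
\end{proof}

\begin{corollary}\label{c:main}
For all $p,r\ge1$ there is a simplicial complex $\D$ such that, over
every field, $\kk[\D]$ has property $N_p$ and regularity $r$.
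\end{corollary}

\begin{proof}
The ring $\kk[x_1,x_2]/(x_1x_2)$ has regularity $1$ and property
$N_p$.  Apply Theorem~\ref{t:main} to it $r-1$ times, always with the
same $p$.
\end{proof}

\begin{remark}\label{r:infinite}
If $I\ne0$ has infinite index, then its resolution is linear and
$\reg R/I=1$.  Any $I'$ as in i) has $\reg R'/I'=2$, hence finite
index.  Equality of the indices is thus impossible in this case, and
the theorem gives an arbitrarily large index instead.  For $I=0$, two
disjoint simplices with $2^n$ vertices each satisfy i) and iii) and
have infinite index, as $R$ does.
\end{remark}

\begin{remark}
With $d=\dim\D+1$ there are fewer than $n^{kd}$ nonempty words of
length at most $L$, so $N<2^{n^{kd}}$.  We chose $G$ for the brevity
of Lemma~\ref{l:group}.  The congruence quotients in
\cite[Section~7]{CKV19} give a better bound on $N$.
\end{remark}

\section{Virtual cohomological dimension from one exact sequence}\label{s:vcd}

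Let $(W,S)$ be a Coxeter system.  Its \emph{nerve} $\NN$ is the
complex of subsets of $S$ that generate finite subgroups.  As in
\cite{CKV19}, we start from Davis' formula
\cite[Corollary~8.5.5]{Dav08} for the virtual cohomological dimension:
\begin{equation}\label{eq:davis}
\vcd W=\max\{i:\HH^{i-1}(\NN|_{S\setminus\sigma};\Z)\ne0
\text{ for some }\sigma\in\NN\}.
\end{equation}
To compare it with \eqref{eq:induced} one has to pass from complements
of faces to arbitrary sets of vertices.  This can be done by a variant
of the induction with which Kalai and Meshulam \cite{KM06} compare
links and induced subcomplexes.

\begin{lemma}\label{l:complements}
Let $K$ be a complex on $S$ and $r\ge0$.  If
$\HH^i(K|_{S\setminus X};\Z)=0$ for all $i\ge r$ and all faces $X$ of
$K$, then the same holds for all subsets $X\subseteq S$.
\end{lemma}

\begin{proof}
For disjoint $\sigma,T\subseteq S$ put
$K(\sigma,T)=\{\tau\subseteq S\setminus(\sigma\cup T):\tau\cup\sigma\in K\}$.
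If $\sigma\notin K$, this family is empty and its chain complex is
zero.  We show by induction on $|X|$ that
$\HH^i(K(\sigma,T);\Z)=0$ for all $i\ge r$ and all decompositions
$X=\sigma\sqcup T$.

For $X=\sigma\sqcup T\sqcup\{v\}$, the dual of \eqref{eq:ses} over
$\Z$ gives the exact sequence
\[
\HH^i(K(\sigma,T))\to\HH^i(K(\sigma,T\cup\{v\}))\to
\HH^i(K(\sigma\cup\{v\},T))\to\HH^{i+1}(K(\sigma,T)).
\]
It is valid also when $v$ is not a vertex of $K(\sigma,T)$.  For
$i\ge r$ the outer terms vanish by induction.  So all decompositions
of $X$ give the same cohomology in degrees $i\ge r$.  If $X\in K$,
this cohomology vanishes for $K(\emptyset,X)$ by hypothesis.  If
$X\notin K$, it vanishes for $K(X,\emptyset)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.2]{CKV19}}]
The number $\vcd W$ is the maximum of $\reg\kk[\NN]$ over all fields
$\kk$.
\end{theorem}

\begin{proof}
By \eqref{eq:davis} and Lemma~\ref{l:complements}, $\vcd W\le r$ if
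and only if every induced subcomplex of $\NN$ has zero reduced
integral cohomology in all degrees $i\ge r$.  These groups are
finitely generated, so by the universal coefficient theorem this is
equivalent to the same vanishing over every field.  By
\eqref{eq:induced}, the latter says that $\reg\kk[\NN]\le r$ for all
$\kk$.
\end{proof}

\end{document}
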